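\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\numberwithin{equation}{section}

\title[Double planes and reflection groups]{Double planes with $K^2=8$ and $p_g=0$ via reflection groups}
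\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pardini proved that a minimal surface of general type with $K^2=8$ and $p_g=0$ that has an involution with rational quotient is a free quotient $(F\times C)/G$ with $F$ hyperelliptic, and that exactly five types occur. We give a short proof. The product structure comes from one extremal contraction and a count of Euler numbers. The group $G$ turns out to be, up to sign, a real reflection group of rank three, and the five types can be read off from the degrees of these groups.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29, 20F55.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{P} Pardini classified the pairs $(S,\si)$ made of a minimal surface of general type with $K^2=8$, $p_g=0$ and an involution with rational quotient. Throughout, \emph{double plane} means a pair of this kind. Our purpose is to give a simpler proof of her classification, which consists of the following two theorems.

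\begin{thm}\label{A}
Let $\si$ be an involution of a minimal surface $S$ of general type with $K_S^2=8$ and $p_g(S)=0$. Then $S/\si$ is rational if and only if there are a hyperelliptic curve $F$ of genus $3$ or $5$, a curve $C$ and a finite group $G$ with these properties:
\begin{itemize}
\item[a)] $G$ acts faithfully on each of $F$ and $C$, and freely on $F\times C$;
\item[b)] $|G|=(g(F)-1)(g(C)-1)$;
\item[c)] $g(F/G)=g(C/G)=0$;
\item[d)] $S=(F\times C)/G$, and $\si$ comes from $\tau\times\Id$, where $\tau$ is the hyperelliptic involution.
\end{itemize}
\end{thm}

\begin{thm}\label{B}
Each double plane has exactly one of the following types, and all five types occur.
\[
\begin{array}{c|c|c|c|c}
\text{\rm type}&g(F)&g(C)&G&W\\ \hline
\text{\rm Ia}&3&5&\Z_2^3&\sA_1\times\sI_2(2)\\
\text{\rm Ib}&3&9&\Z_2\times D_4&\sA_1\times\sI_2(4)\\
\text{\rm Ic}&3&13&\Sym_4&\sA_3\\
\text{\rm Id}&3&25&\Z_2\times\Sym_4&\sB_3\\
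\text{\rm II}&5&16&\Alt_5&\sH_3
\end{array}
\]
\end{thm}

The last column, which is not in \cite{P}, names a reflection group $W\subset O(3)$. One has $G=W$ in genus $3$ and $G=W/\{\pm1\}$ in genus $5$. Like \cite{P}, we also determine the curves and the actions (Theorem \ref{class}).

The original proof of Theorem \ref{A} starts from the work of Dolgachev, Mendes Lopes and Pardini \cite[Theorems 3.3 and 4.4]{DMP}, who classify rational surfaces with many nodes by means of binary codes and the associated abelian covers. Keum \cite{K} reproved and extended part of that work, but relies on \cite{DMP} for the case needed here. Theorem \ref{B} is proved in \cite{P} in ten steps, by examining central extensions and the fixed points of their elements; each type is constructed separately. Granted Theorem \ref{A}, the list can also be extracted from the computer-assisted classification by Bauer, Catanese and Grunewald \cite{BCG} of surfaces with $p_g=q=0$ isogenous to a product.

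We use none of these results, and rely on two observations instead. First, $S/\si$ has Picard number $2$ and $K^2\le-2$, and this forces an extremal contraction of $S/\si$ to be a conic bundle. Second, if $F/\tau$ is written as the conic $x^2+y^2+z^2=0$, then an involution of $F$ without fixed points is given by a reflection that leaves the equation of $F$ invariant. The classification thereby becomes a question about the invariants of degree at most $6$ of four kinds of reflection groups. We know of no earlier use of this description.

Theorem \ref{A} is proved in \S\ref{inv}. In \S\ref{ex} we construct the five types by a single procedure, and in \S\ref{cl} we show that there are no others. The applications in \cite{P} to the bicanonical map, plane models and moduli are not treated.
\bigskip

\noindent{\bf Attributions.} Proposition \ref{constr} is Beauville's construction, as used in \cite{P}. The idea of generating $G$ by involutions without fixed points and letting them act on $F/\tau$ is from \cite{P}, and so is the argument for Corollary \ref{unique}. The computation with the fixed point formulas and the analysis of a fibre through a node follow \cite{DMP}. Extremal rays were applied to involutions of rational surfaces by Bayle and Beauville \cite{BB}; for surfaces with rational double points see Morrison \cite{M}. The passage from Proposition \ref{pencil} to a product is a case of a theorem of Serrano \cite{S}, for which we include a direct argument. The polyhedral invariants are classical and go back to Klein.
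\bigskip

\noindent{\bf Notation and conventions.} The ground field is $\C$. We write $e$ for the topological Euler number, $\rho$ for the Picard number and $\equiv$ for numerical equivalence. A \emph{pencil} is a morphism onto $\pp^1$ with connected fibres. The dihedral group $D_4$ has order $8$. For standard facts on fibred surfaces we refer to \cite[Ch.~III]{BHPV}.

\section{Involutions with rational quotient}\label{inv}

We begin with the easy implication of Theorem \ref{A}.

\begin{prop}\label{constr}
Let $F$ be a hyperelliptic curve, and suppose that $(F,C,G)$ satisfies a)--c). Then the pair $(S,\si)$ defined by d) is a double plane.
\end{prop}
\begin{proof}
By b), $g(C)\ge2$. The map $F\times C\to S$ is \'etale, so $K_S$ is ample, and b) gives $\chi(\OO_S)=1$ and $K_S^2=8$. By c), $q(S)=0$, hence $p_g(S)=0$. The automorphism $\tau\times\Id$ commutes with $G$, and is not in $G$ because $G$ is faithful on $C$. So it induces an involution $\si$. The general fibre of $S/\si\to C/G=\pp^1$ is $F/\tau=\pp^1$, so $S/\si$ is rational.
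\end{proof}

Now let $(S,\si)$ be any double plane, and write $K=K_S$. Since $\chi(\OO_S)\ge 1$ we have $q(S)=0$, and Noether's formula gives $e(S)=4$. Thus $H^2(S,\R)$ has dimension $2$, is spanned by divisor classes and has signature $(1,1)$. The fibre of a pencil spans one of the two isotropic lines, and this line determines the pencil.

The fixed locus of $\si$ consists of a smooth curve $R$, a priori possibly empty or disconnected, and of $k$ isolated points. Let $\pi\colon S\to\Si=S/\si$ be the quotient map. Then $\Si$ has $k$ nodes and $\pi^*K_\Si=K-R$. Let $\eta\colon Y\to\Si$ be the minimal resolution, with exceptional $(-2)$-curves $N_1,\dots,N_k$. As $Y$ is rational and $K_Y=\eta^*K_\Si$,
\begin{equation}\label{psef}
\text{neither $K_\Si$ nor $K-R$ is pseudoeffective.}
\end{equation}

\begin{prop}\label{pencil}
There is a unique pencil $f\colon S\to\pp^1$ whose general fibre $F$ meets $R$. The curve $F$ is hyperelliptic, with hyperelliptic involution $\si|_F$. Each singular fibre of $f$ is twice a smooth curve. If $g=g(F)$ and $n$ is the number of singular fibres, then $(g,n)$ is $(3,6)$ or $(5,5)$.
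\end{prop}
\begin{proof}
Put $m=K\cdot R$.

\begin{step}
We have $k=m+4$, $R^2=0$, $\rho(\Si)=2$ and $K_\Si^2\le-2$.
\end{step}
The trace of $\si$ on $H^2(S,\R)$ is $2\rho(\Si)-2$, and $e(R)=-R^2-m$. So the holomorphic and topological Lefschetz formulas (see \cite{AS}) read
\[
1=\tfrac14(k-m),\qquad 2\rho(\Si)=k-R^2-m.
\]
Hence $k=m+4$ and $R^2=4-2\rho(\Si)$. If $\rho(\Si)=1$, the invariant classes $R$ and $K$ are proportional and $R^2=2$. Then $K-R\equiv K/2$, against \eqref{psef}. So $\rho(\Si)=2$ and $R^2=0$, and $m$ is even by adjunction. If $m\le4$, then $(K-R)^2=8-2m\ge0$ and $K\cdot(K-R)>0$, so $K-R$ is in the closed positive cone, again against \eqref{psef}. Therefore $m\ge6$ and $K_\Si^2=4-m\le-2$.

\begin{step}
There is a pencil $\varphi\colon\Si\to\pp^1$ with general fibre $\pp^1$. Every fibre through a node is double and contains exactly two nodes.
\end{step}
The surface $\Si$ has canonical singularities and $K_\Si$ is not nef. By the cone theorem \cite[Theorem 3.7]{KM}, there is a morphism $\varphi\colon\Si\to Z$ with connected fibres onto a normal projective variety, whose contracted curves span a single ray, on which $K_\Si$ is negative. As $\rho(\Si)=2$, $Z$ is not a point. Let $\Ga$ be an irreducible contracted curve and $E\subset Y$ its strict transform. Then
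\[
0\ge\Ga^2=E^2+\tfrac12\sum_i(E\cdot N_i)^2,\qquad K_Y\cdot E=K_\Si\cdot\Ga<0.
\]
If $\Ga^2<0$, or if $\Ga$ contains a node, then $E^2<0$. So $E$ is a $(-1)$-curve, and
\begin{equation}\label{minusone}
K_\Si\cdot\Ga=-1,\qquad \Ga^2=-1+\tfrac12\sum_i(E\cdot N_i)^2.
\end{equation}

Suppose that $\Ga^2<0$. Then $\Ga^2=-1/c$ with $c\in\{1,2\}$. The class $K_\Si-c\Ga$ is orthogonal to $\Ga$ and has square $K_\Si^2+c\le0$. But $\Ga^\perp$ is positive definite, because $\rho(\Si)=2$. So $K_\Si\equiv c\Ga$, which contradicts \eqref{psef}.

Thus all contracted curves have square zero. It follows that $Z$ is a curve, necessarily rational, and by Zariski's lemma every fibre has irreducible support. A general fibre $\Phi$ has $K_\Si\cdot\Phi<0$, so $\Phi=\pp^1$ and $K_\Si\cdot\Phi=-2$. If the support $\Ga$ of a fibre contains a node, then \eqref{minusone} shows that the fibre is $2\Ga$ and that $\sum(E\cdot N_i)^2=2$. So $\Ga$ contains exactly two nodes.

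\begin{step}
Set $f=\varphi\circ\pi$ and $n=k/2$. Then $n(g-1)=4g$ and $g\in\{3,5\}$.
\end{step}
The general fibre $F$ of $f$ is a double cover of $\pp^1$ with involution $\si|_F$. Since $S$ is of general type, $F$ is connected of genus $g\ge2$. We have $K\cdot F=2g-2$ and $R\cdot F=2g+2$. In particular $F$ and $R$ span the two isotropic lines, which proves the uniqueness of $f$. Expanding $K$ in this basis gives
\[
8=K^2=\frac{2(K\cdot F)(K\cdot R)}{F\cdot R}=\frac{2m(g-1)}{g+1}.
\]
So $k=m+4=8g/(g-1)$, that is, $n=4+4/(g-1)$. By Step 2, $n$ is the number of fibres of $\varphi$ through nodes, and the corresponding fibres $2\pi^*\Ga$ of $f$ are divisible by $2$. The divisor $\pi^*\Ga$ has square $0$ and $K\cdot\pi^*\Ga=g-1$, so $g-1$ is even. As $g-1$ divides $4$, we get $(g,n)=(3,6)$ or $(5,5)$.

\begin{step}
These $n$ fibres are twice a smooth curve, and the other fibres are smooth.
\end{step}
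Every component of a fibre lies in $F^\perp=\R F$, so has square zero. By Zariski's lemma each fibre has the form $F_t=\mu F_0$ with $F_0$ irreducible and reduced. We have $e(F_0)\ge2-2p_a(F_0)=(2-2g)/\mu$, with equality exactly when $F_0$ is smooth. Hence
\[
e(F_t)-e(F)\ge(2g-2)(1-1/\mu)\ge0.
\]
The sum of the left hand sides over all $t$ is $e(S)-2e(F)=4g$. The $n$ fibres of Step 3 already contribute at least $n(g-1)=4g$. So they have $\mu=2$, all other fibres have $\mu=1$, and $F_0$ is always smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
It remains to find $C$ and $G$ for a given double plane. Let $\HH$ be the upper half plane. As $n\ge5$, there is a Fuchsian group $\Lambda$ with $\HH/\Lambda=\pp^1$ such that $\HH\to\pp^1$ has ramification index $2$ over the $n$ critical values of $f$ and is unramified elsewhere. Let $X$ be the normalization of $S\times_{\pp^1}\HH$. Near a double fibre the two maps to $\pp^1$ are locally $t=x^2$ and $t=s^2$, so $X$ consists of the two separate sheets $s=\pm x$. Therefore $X\to\HH$ is a proper submersion, and $\Lambda$ acts freely on $X$ with quotient $S$.

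The involution $\si\times\Id$ lifts to $X$. It acts as $-1$ on $H^1$ of the general fibre, hence of every fibre, so it is a hyperelliptic involution on every fibre. The coarse moduli space of hyperelliptic curves of genus $g$ is the affine variety $M_{0,2g+2}/\Sym_{2g+2}$. The moduli map of $X\to\HH$ factors through $\HH/\Lambda=\pp^1$, so it is constant. A proper holomorphic submersion with isomorphic fibres is locally trivial (Fischer--Grauert, \cite[I.10.1]{BHPV}). Since $\Aut(F)$ is finite and $\HH$ is simply connected, it follows that $X=F\times\HH$ and that $\Lambda$ acts diagonally, through a homomorphism $\theta\colon\Lambda\to\Aut(F)$.

Set $G=\theta(\Lambda)$ and $C=\HH/\ker\theta$. Then a) and d) hold by construction. Properties b) and c) express the equalities $\chi(\OO_S)=1$ and $q(S)=0$.
\end{proof}

\section{The five types}\label{ex}

Let $Q\subset\pp^2$ be the conic $x^2+y^2+z^2=0$, write $v=(x,y,z)$, and let
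\[
T=\bigoplus T_j=\C[x,y,z]/(x^2+y^2+z^2).
\]
The parametrization
\begin{equation}\label{param}
(x,y,z)=\bigl(x_0^2-x_1^2,\ i(x_0^2+x_1^2),\ 2x_0x_1\bigr)
\end{equation}
identifies $T_j$ with the space of binary forms of degree $2j$. For $g\in\{3,5\}$, call $p\in T_{g+1}$ \emph{reduced} if it has $2g+2$ distinct zeros on $Q$. In that case
\[
F_p=\{x^2+y^2+z^2=0,\ w^2=p(v)\}\subset\pp\bigl(1,1,1,\tfrac{g+1}2\bigr)
\]
is a hyperelliptic curve of genus $g$.

\begin{lem}\label{action}
Let $W\subset O(3)$ be a finite group generated by reflections, and let $p\in T_{g+1}^W$ be reduced. Let $u\in W$ act on $F_p$ by
\[
u(v,w)=(uv,\det(u)\,w),
\]
and let $G$ be the image of $W$ in $\Aut(F_p)$. Then:
\begin{itemize}
\item[i)] $G=W$ if $g=3$, and $G=W/(W\cap\{\pm1\})$ if $g=5$;
\item[ii)] every reflection of $W$ acts on $F_p$ without fixed points;
\item[iii)] $g(F_p/G)=\dim T_{(g-1)/2}^W$.
\end{itemize}
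\end{lem}
\begin{proof}
i) Only $\pm1$ act trivially on $Q$. The point $(-v,-w)$ equals $(v,-w)$ if $w$ has weight $2$, and $(v,w)$ if $w$ has weight $3$.

ii) We may assume that the reflection is $z\mapsto-z$. Its fixed points on $Q$ are $(1:\pm i:0)$. At either point $z/x$ is a local coordinate, and $p/x^{g+1}$ is an even function of it. As $p$ is reduced, it cannot vanish there. So $w\ne0$ above these points, and the reflection exchanges $(v,w)$ and $(v,-w)$.

iii) Let $\omega=(x\,dy-y\,dx)/z=2i(x_0\,dx_1-x_1\,dx_0)$. The holomorphic differentials of $F_p$ are the forms $a\omega/w$ with $a\in T_{(g-1)/2}$. On the cone over $Q$ the vector product satisfies $v\times dv=\omega v$, so $u^*\omega=\det(u)\,\omega$. Hence $\omega/w$ is invariant, and $H^0(K_{F_p})\cong T_{(g-1)/2}$ as $W$-modules.
\end{proof}

We recall the finite reflection groups $W\subset O(3)$ that fix no nonzero vector \cite[Ch.~2, \S\S3.5, 3.7]{H}. Up to conjugacy they are those in the table below. Each is generated by three reflections, and $\C[x,y,z]^W$ is a polynomial ring on generators of degrees $2,a,b$.
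\[
\begin{array}{c|l|c}
W&\text{description}&(a,b)\\ \hline
\sA_1\times\sI_2(l),\ l\ge2&z\mapsto\pm z,\text{ dihedral of order $2l$ on }(x,y)&(2,l)\\
\sA_3=\Sym_4&\text{signed permutations preserving }xyz&(3,4)\\
\sB_3=\{\pm1\}\times\sA_3&\text{all signed permutations}&(4,6)\\
\sH_3=\{\pm1\}\times\Alt_5&\text{symmetries of the icosahedron}&(6,10)
\end{array}
\]
For $l=2,4$ we choose $\sA_1\times\sI_2(l)$ inside $\sB_3$. Since $x^2+y^2+z^2$ is invariant and taking invariants is exact,
\begin{equation}\label{hilb}
\sum_j\dim T_j^W\,t^j=\frac1{(1-t^a)(1-t^b)}.
\end{equation}

Fix a row of the table in Theorem \ref{B}, with its group $W$ and genus $g=g(F)$. Put $n=6$ if $g=3$ and $n=5$ if $g=5$. We say that a triple $(F,C,G)$ \emph{has the type of that row} if:
\begin{itemize}
\item[--] $F=F_p$ for a reduced $p\in T_{g+1}^W$, and $G$ is as in Lemma \ref{action};
\item[--] $C\to\pp^1$ is a connected $G$-cover with $n$ branch points, whose local monodromies are images of reflections of $W$.
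\end{itemize}

\begin{prop}\label{exist}
Triples of each type exist. They satisfy a)--c), and $G$ and $g(C)$ are as listed in Theorem \ref{B}.
\end{prop}
\begin{proof}
For the four types with $g=3$ we have $W\subset\sB_3$, and we can take $p=x^4+y^4+z^4$. Its zeros are the eight points $(1:\pm\zeta:\pm\zeta^2)$, with $\zeta$ a primitive cube root of unity. For type II, take any nonzero $p\in T_6^W$. The orbits of $\Alt_5$ on $Q$ have $12$, $20$, $30$ or $60$ points, so the invariant divisor of degree $12$ cut by $p$ is reduced.

By Riemann's existence theorem, to obtain $C$ we need $n$ images of reflections that generate $G$ and have product $1$. If $g=3$, take $s_1,s_1,s_2,s_2,s_3,s_3$, where the reflections $s_i$ generate $W$. If $g=5$, every involution of $G=\Alt_5$ is the image of a reflection. Take the three involutions of a subgroup $V\cong\Z_2^2$, followed by $s,s$ for an involution $s\notin V$. These generate $\Alt_5$, since the only intermediate subgroup is an $\Alt_4$, whose involutions lie in $V$.

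Now take any triple of one of the five types. Lemma \ref{action}, i) gives $G$. A nontrivial element with a fixed point on $C$ is the image of a reflection, so a) follows from part ii) of the lemma. Part iii) and \eqref{hilb} give c). Hurwitz's formula $2g(C)-2=|G|(n/2-2)$ gives b) and the values of $g(C)$.
\end{proof}

\begin{rem}
The explicit descriptions in \cite[\S3]{P} are recovered as follows. By \eqref{hilb}, $T_4^W$ has basis $\{x^4,y^4,z^4\}$ for Ia, $\{x^4+y^4,z^4\}$ for Ib, and $\{x^4+y^4+z^4\}$ for Ic and Id. In the coordinates \eqref{param}, $F$ is therefore
\[
w^2=x_0^8+\alpha x_0^6x_1^2+\beta x_0^4x_1^4+\alpha x_0^2x_1^6+x_1^8,
\]
with $\alpha=0$ for Ib and $(\alpha,\beta)=(0,14)$ for Ic and Id. For type II it is branched at the $12$ vertices of the icosahedron.

Let $g=3$. Each conjugacy class of reflections defines a character of $W$, equal to $-1$ on that class and to $1$ on the other reflections. So each class occurs a positive even number of times among the six local monodromies. Hurwitz's formula then gives the following.
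\begin{itemize}
\item[Ia:] There are three classes, each occurring twice.
\item[Ib:] The same holds. So $C$ is the fibre product of the double cover $C/\sI_2(4)\to\pp^1$, with two branch points, and the $D_4$-cover $C/\sA_1\to\pp^1$, with four. The curve $C/\sA_1$ is elliptic, and the rotations of $D_4$ act on it freely, hence by translations.
\item[Ic:] $C$ is the Galois closure of a simply branched map $\pp^1\to\pp^1$ of degree $4$.
\item[Id:] The two classes are the sign changes and the reflections of $\sA_3$. The latter occur at least four times, since their images have product $1$ and generate the group $\Sym_3$ permuting the axes. So they occur four times and the sign changes twice. Thus $C$ is the normalized fibre product of $C/\sA_3\to\pp^1$, a double cover with two branch points, and $C/\{\pm1\}\to\pp^1$. The latter is the Galois closure of a map of degree $4$ from an elliptic curve, whose local monodromies are four transpositions and two double transpositions.
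\end{itemize}
\end{rem}

\section{Completeness of the list}\label{cl}

\begin{thm}\label{class}
Let $F$ be a hyperelliptic curve. Every triple $(F,C,G)$ satisfying a)--c) has one of the five types of \S\ref{ex}.
\end{thm}

Theorem \ref{B} follows from Theorems \ref{A} and \ref{class}, Proposition \ref{exist} and the next corollary.

\begin{cor}\label{unique}
For a double plane $(S,\si)$, the surface $S$ determines both the type and the involution $\si$.
\end{cor}
\begin{proof}
The pencils $S\to C/G$ and $S\to F/G$ have general fibres $F$ and $C$. They account for both isotropic lines, so $S$ has no other pencil. In all five types $g(F)<g(C)$. Hence $S$ determines the pair $(g(F),g(C))$, which distinguishes the types, and $\si$ is the fibrewise hyperelliptic involution of the pencil of smaller genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
\setcounter{step}{0}
Let $(S,\si)$ be the double plane given by Proposition \ref{constr}.

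\begin{step}
The cover $C\to C/G$ has $n$ branch points, with $(g(F),n)=(3,6)$ or $(5,5)$. Its local monodromies $h_1,\dots,h_n$ are involutions that generate $G$ and have no fixed points on $F$.
\end{step}
The general fibre $F$ of $S\to C/G$ meets $R$ in its Weierstrass points, so this is the pencil of Proposition \ref{pencil}. The multiplicity of its fibre over the image of $c\in C$ is the order of the stabilizer of $c$. This gives $n$ and shows that the $h_i$ have order $2$. They generate $G$ because $C/G=\pp^1$. Each has a fixed point on $C$, and hence none on $F$.

\begin{step}
The action of $G$ on $F$ is as in Lemma \ref{action}, and each $h_i$ is the image of a reflection.
\end{step}
A finite subgroup of $\Aut(Q)=SO(3,\C)$ is conjugate to a subgroup of the maximal compact subgroup $SO(3)$. So we can identify $F/\tau$ with $Q$ in such a way that $G$ acts on $Q$ through a finite group $\bar G\subset SO(3)$. Then $F=F_p$ for a reduced $p\in T_{g+1}$. Since $h_i\ne\tau$, the image of $h_i$ in $\bar G$ is a half-turn. Its negative $r_i$ is a reflection with the same action on $Q$. The $r_i$ generate a finite group $W\subset\{\pm1\}\times\bar G$.

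Choose $v_0\ne0$ on the cone over $Q$ with $r_iv_0=v_0$. Then $p(v_0)\ne0$, for otherwise $h_i$ would fix the single point of $F$ above $[v_0]$. Now $r_i$ preserves the zeros of $p$, so it multiplies $p$ by a constant, and evaluation at $v_0$ shows that the constant is $1$. Thus $p$ is $W$-invariant, and the two lifts of $r_i$ to $F$ are $(v,w)\mapsto(r_iv,\pm w)$. The lift with the plus sign fixes the points above $[v_0]$, so $h_i$ is the other one, as required.

\begin{step}
The pair $(g,W)$ is one of those in Theorem \ref{B}.
\end{step}
By c) and Lemma \ref{action}, iii), we have $T_{(g-1)/2}^W=0$. So $W$ has no nonzero invariant linear form, and after a conjugation it is one of the groups in the table of \S\ref{ex}. We now apply \eqref{hilb}, recalling that $T_{g+1}^W$ contains the reduced form $p$.

Let $g=3$. For $\sH_3$ we have $T_4^W=0$. For $\sA_1\times\sI_2(l)$ with $l\ne2,4$, the space $T_4^W$ is spanned by $z^4$, which is not reduced. This leaves the types Ia, Ib, Ic and Id.

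Let $g=5$. For $\sA_1\times\sI_2(l)$ we have $z^2\in T_2^W$, although this space must vanish. For $\sA_3$ and $\sB_3$, the space $T_6^W$ is spanned by $(xyz)^2$, which is not reduced. This leaves type II.
\end{proof}

\end{document}
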